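\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Surfaces of general type with $p_g=1$, $q=0$, and $K^2=11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two minimal complex surfaces of general type with $p_g=1$, $q=0$, and $K^2=11$. One has $H_1=0$ and no connected unramified cover of degree between $2$ and $2128$. The other has $H_1=\Z/2\Z$. Both are $\mathbb{Q}$-Gorenstein smoothings, in mixed characteristic, of singular surfaces birational to K3 surfaces.
\end{abstract}

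\maketitle

\section{Introduction}

A minimal complex surface of general type with $p_g=1$ and $q=0$ satisfies $1\le K^2\le 18$. The geography problem asks which of these values occur when the fundamental group, or the first homology group, is trivial or very small. Surfaces with $K^2=1$ are simply connected by Catanese~\cite{Catanese}. H.~Park, J.~Park, and D.~Shin~\cite{PPS} used the $\mathbb{Q}$-Gorenstein smoothing method of Y.~Lee and J.~Park~\cite{LP} to obtain simply connected examples with $K^2=1,\dotsc,6,8$, and an example with $K^2=2$ and $H_1=\Z/2\Z$. Reyes and Urz\'ua~\cite{RU1} then obtained simply connected examples for all $K^2\le 9$. This exhausts the range of unobstructed smoothings, because the expected number of moduli is $20-2K^2$.

Beyond this range, Reyes and Urz\'ua~\cite{RU2} found singular surfaces with $K^2=10,11,12$ whose rational blow-downs are exotic $3\mathbb{CP}^2\sharp(19-K^2)\overline{\mathbb{CP}}^2$. They left open whether these carry complex structures. For $p_g=0$, Szab\'o~\cite{Szabo} recently passed the analogous bound with computer-assisted cyclic covers of singular Godeaux surfaces.

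We prove the following.

\begin{maintheorem}
There are smooth complex projective surfaces $S_{\mathrm I}$ and $S_{\mathrm{II}}$ with ample canonical class, $p_g=1$, $q=0$, and $K^2=11$ such that:
\begin{enumerate}
\item $H_1(S_{\mathrm I},\Z)=0$, and every nontrivial finite quotient of $\pi_1(S_{\mathrm I})$ has order divisible by the prime $2129$;
\item $H_1(S_{\mathrm{II}},\Z)=\Z/2\Z$.
\end{enumerate}
\end{maintheorem}

In particular $S_{\mathrm I}$ has the integral cohomology ring of $3\mathbb{CP}^2\sharp 8\overline{\mathbb{CP}}^2$. Part~(2) raises $K^2$ from $2$ to $11$ in the second assertion of the main theorem of \cite{PPS}. Part~(1) extends the first assertion to $K^2=11$, but with a weaker conclusion: \emph{we do not prove that $S_{\mathrm I}$ is simply connected}. Our method gives no control of general covers of order divisible by $2129$, and even the absence of all finite covers would not suffice by itself~\cite{HW}. We also have no example with $K^2\ge12$.

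As in \cite{PPS, RU1}, we blow up a K3 surface and contract chains of rational curves to singularities of class~$T$. Since $K^2=11$, the obstruction space of the resulting surface $X$ cannot vanish. We therefore choose $X$ with an involution, and show that the invariant part of the obstruction space is zero. Involutions were used in $\mathbb{Q}$-Gorenstein smoothings in \cite{PPS, PSU}. In our case the expected number of equivariant moduli is zero, so this vanishing does not yield a smoothing over a field. Instead we take $X$ in characteristic $p$, with three curves that are concurrent only modulo~$p$. The surface $X$ lifts to characteristic zero but its singularities do not, so the lift is a smoothing. Smoothings of class~$T$ singularities over discrete valuation rings were studied, in the unobstructed range, by Y.~Lee and Nakayama~\cite{LN}.

Section~\ref{sec:construction} describes the two singular surfaces. Section~\ref{sec:smoothing} proves that they have smoothings. Section~\ref{sec:homology} computes the first homology groups and completes the proof.

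\section{Surfaces with $p_g=1$, $q=0$, and $K^2=11$}\label{sec:construction}

Let $k=\overline{\mathbb{F}}_p$. Let $t,y$ be affine coordinates of degrees $1,2$ on the cone $\mathbb{P}(1,1,2)$, and put
\[
u=t-1,\qquad v=y-tu .
\]
The curves $y=0$, $v=0$, and $u=0$ pass through the point $(t,y)=(1,0)$. For polynomials $M,N$ set
\begin{equation}\label{eq:F}
P=y(y-2tu)-tM+N,\qquad R=ty+M,\qquad F=P^2+4uyvR .
\end{equation}
Expanding gives
\begin{equation}\label{eq:F2}
F=y^4+2y(y-2tu)(N-tM)+(N-tM)^2+4uyvM .
\end{equation}
We treat two cases in parallel:
\[
\begin{array}{llll}
\text{Case I:}& p=2129,& M=613y-238t^2,& N=580y+578t^2;\\
\text{Case II:}& p=17,& M=2v+4t^2,& N=-6M .
\end{array}
\]
Put $r=y$ in Case I and $r=v$ in Case II. Let $B$ be the curve $F=0$ of degree $8$. It misses the vertex of the cone. Modulo $p$ we have the following restrictions.
\[
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{\text{Case I}} & \multicolumn{2}{c}{\text{Case II}}\\
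 & P & R & P & R\\ \hline
y=0 & 238t^2(t-910) & -238t^2 & -2t(t+1)(t+6) & 2t(t+1)\\
v=0 & -tQ & t(t^2+374t-613) & -t^2Q & t^2(t+3)\\
u=0 & (y-361)(y+328) & 614(y-361) & (y+7)(y-4) & 3(y+7)
\end{array}
\]
Here $Q=t^3+373t^2+359t+580$ in Case I and $Q=t^2+2t+8$ in Case II. In both cases $Q$ is squarefree and prime to $u\,R|_{v=0}$.

\begin{lemma}\label{lem:B}
The curve $B$ meets the ruling $t=\infty$ in a single point $q_\infty$, of type $A_4$. It has an $A_4$ point at $q_0=(0,0)$. In Case I it has an $A_5$ point at $q_1=(1,361)$. In Case II it has an $A_4$ point at $q_1=(1,-7)$ and a node at $(-1,0)$. At its other points on $uyv=0$, the curve $B$ is smooth and simply tangent to $uyv=0$. It does not contain $(1,0)$.
\end{lemma}

\begin{proof}
Put $s=1/t$ and $\bar y=y/t^2$, with weights $2$ and $1$. Write $M=my+dt^2+\dotsb$ and $N=m'y+d't^2+\dotsb$, omitting terms of lower degree. By \eqref{eq:F2},
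\[
s^8F=(\bar y^2+ds+ms\bar y)^2+4(d-d')s^2\bar y+(\text{weight}\ge6),
\]
and $d(d-d')\ne0$. This describes $q_\infty$.

At $q_0$ give $t,r$ the weights $1,2$. In Case I the initial forms of $P$ and $4uyvR$ are $580y+578t^2$ and $-4ty(613y-238t^2)$. In Case II they are $-12v-25t^2$ and $4tv(2v+3t^2)$. The first form does not divide the second, so $q_0$ is an $A_4$ point.

At $q_1$ we have $F_{yy}\neq0$. Set
\begin{equation}\label{eq:phi}
\begin{array}{lll}
\text{Case I:}&\ell=6,&\varphi=361+511u+1048u^2-142u^3-560u^4-156u^5;\\
\text{Case II:}&\ell=5,&\varphi=-7+9u-3u^2+u^3+7u^4 .
\end{array}
\end{equation}
Substituting $y=\varphi$ gives $F_y=O(u^\ell)$, and $F=262u^6+O(u^7)$ or $F=4u^5+O(u^6)$ respectively. Thus $q_1$ has type $A_{\ell-1}$.

In Case II the quadratic part of $F$ at $(-1,0)$ is $M(25M-12y)$ in the local coordinates $M,y$. The remaining assertions follow from the table.
\end{proof}

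Every component of $B$ meets $t=\infty$, and $q_\infty$ is unibranch. So $B$ is reduced and irreducible. Its arithmetic genus is $9$, and the $\delta$-invariants of the points above add up to $7$. Any further singularity therefore has $\delta\le2$ and is a double point. Hence the minimal resolution $Y$ of $w^2=F$ is a K3 surface. Let $\sigma$ be the covering involution, and write $C'=\sigma(C)$. The form $\omega=dt\wedge dy/w$ is anti-invariant.

We use the curves
\[
C_3=\{y=0,\ w=P\},\qquad C_6=\{v=0,\ w=P\},\qquad C_9=\{u=0,\ w=-P\}.
\]
Let $C_7$ be the curve over $t=\infty$ on which $w/y^2=-1$. Let $C_8$ be the exceptional curve over the vertex on which $w/y^2=-1$.

Over an $A_4$ point $F=H^2+(\text{weight}\ge5)$ the exceptional chain is $E_1,E_2,E_2',E_1'$, labelled as follows. If a smooth curve meets $B$ there with multiplicity $2j$, then its lift with $w\sim H$ meets $E_j$. At $q_0$ both $C_3$ and $C_6$ have $w=P$. At $q_\infty$ both $C_3$ and $C_7$ have $s^4w\sim-(\bar y^2+ds)$. So we can choose $C_1,C_2$ over $q_\infty$, then $C_4,C_5$ over $q_0$, and $C_{10},C_{11}$ over $q_1$, such that $C_1,\dotsc,C_{11}$ is a chain of $(-2)$-curves.

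Put $D=\sum_{i=1}^{11}(C_i+C_i')$. Besides the intersections of consecutive curves in the two chains, $D$ has exactly the following singular points:
\begin{enumerate}
\item[(a)] the nodes $C_1\cap C_7$ and $C_1'\cap C_7'$;
\item[(b)] the ordinary triple points $C_3\cap C_6\cap C_9'$ and $C_3'\cap C_6'\cap C_9$;
\item[(c)] seven nodes in the sets $C_i\cap C_i'$. In Case I there is one for each of $i=1,3,4,9$, and there are three for $i=6$. In Case II there is one for each of $i=1,3,5,9,11$, and there are two for $i=6$.
\end{enumerate}
Let $\Theta$ be the middle curve over $q_1$ in Case I, and the curve over the node in Case~II. It meets $D$.

\begin{lemma}
The curve $B$ has no singular points other than those in Lemma~\ref{lem:B}.
\end{lemma}

\begin{proof}
Resolving the listed points of $B$ takes seven blow-ups of the Hirzebruch surface of degree $2$. The Picard lattice of this blow-up pulls back to a $\sigma$-invariant lattice of rank $9$ and determinant $2^9$. By the description of $D$, the eleven anti-invariant classes $C_i-C_i'$ have Gram determinant $-2^{11}\cdot512$ in Case I and $-2^{11}\cdot172$ in Case II. Another singular point would give a $(-2)$-curve orthogonal to all these classes. We would then have $21$ classes with Gram determinant prime to $p$. Their Chern classes would be independent in $H^1(\Omega_Y)$, which has dimension $20$.
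\end{proof}

\subsection*{Main construction}
In Case I, let $Z$ be the blow-up of $Y$ at the eleven points (a), (b), (c). We keep the names of curves for their proper transforms. The curves $C_i$ and the curves $C_i'$ form two disjoint linear chains, with $C_i^2=-b_i$:
\[
\begin{array}{c|ccccccccccc}
i&1&2&3&4&5&6&7&8&9&10&11\\ \hline
b_i&4&2&4&3&2&6&3&2&4&2&2\\
a_i&43&25&7&3&2&1&4&11&18&61&104\\
e_i&1&4&7&24&65&106&571&1607&2643&8965&15287
\end{array}
\]
Put $n=147$. Both of the last two rows satisfy $x_{i-1}+x_{i+1}=b_ix_i$. The boundary values are $n,n$ for $a_i$, and $0,n^2$ for $e_i$.

Let $\pi\colon Z\to X$ be the contraction of the two chains. Linear chains contract to toric singularities in every characteristic \cite[\S2]{LN}. So $X$ is a normal projective surface with two singular points of type $\frac1{n^2}(1,na-1)$, where $a=a_{11}$. They are exchanged by $\sigma$. The discrepancy of $C_i$ is $a_i/n-1$.

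\subsection{The singular surface for $H_1=\Z/2\Z$}
In Case II we blow up the same eleven points. Let $C_0$ be the exceptional curve over $C_1\cap C_7$. We also blow up $C_0\cap C_7$ and $C_0'\cap C_7'$, and call the result $Z$. The chains are now as follows, with $n=268$:
\[
\begin{array}{c|cccccccccccc}
i&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
b_i&2&4&2&4&2&3&5&4&2&4&2&3\\
a_i&157&46&27&8&5&2&1&3&11&19&65&111\\
e_i&1&2&7&12&41&70&169&775&2931&5087&17417&29747
\end{array}
\]
We define $\pi\colon Z\to X$ and $a$ as before. In both cases $p\nmid 2n$.

\begin{proposition}\label{prop:X}
The divisor $K_X$ is ample, $K_X^2=11$, $h^1(\mathcal O_X)=0$, and $h^2(\mathcal O_X)=1$.
\end{proposition}

\begin{proof}
The singularities are rational, so $X$ and $Y$ have the same $h^i(\mathcal O)$. Contracting a chain raises $K^2$ by its length. Thus $K_X^2=-11+22$ in Case I and $K_X^2=-13+24$ in Case II.

The class $\pi^*K_X=K_Z+\sum(1-a_i/n)(C_i+C_i')$ is effective, with support the total transform of $D$. Each $(-1)$-curve in this support meets two or three curves of the chains, whose $a_i$ add up to less than $n$. So $\pi^*K_X$ is positive on it. Every curve outside the support meets the support: either it is $\Theta$, or its image in the cone meets $t=\infty$. Now apply the Nakai--Moishezon criterion.
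\end{proof}

\section{The existence of smoothings in mixed characteristic}\label{sec:smoothing}

Let $W$ be the ring of Witt vectors of $k$. In this section we prove the following.

\begin{theorem}\label{thm:smoothing}
There is a flat projective $W$-scheme $\mathcal X$ with closed fiber $X$ and smooth generic fiber, such that $nK_{\mathcal X/W}$ is Cartier.
\end{theorem}

We first recall the deformation theory. Let $\mathfrak X\to X$ be the canonical covering stack \cite[\S3]{Hacking}. It is an isomorphism over the smooth locus. At a singular point it is the quotient stack of $x_1x_2=z^n$ by $\mu_n$, acting with weights $(1,-1,a)$. It is a normal local complete intersection, so its cotangent complex is the torsion-free sheaf $\Omega_{\mathfrak X}$ of K\"ahler differentials.

By \cite[III.2.1]{Illusie}, applied to $[\mathfrak X/\sigma]$, the obstructions to lifting $(\mathfrak X,\sigma)$ from $W/p^j$ to $W/p^{j+1}$ lie in $\Ext^2(\Omega_{\mathfrak X},\mathcal O_{\mathfrak X})^\sigma$. All the groups involved have order prime to $p$. Hence duality for the finite local covers, followed by Serre duality on $X$, identifies this space with the dual of $H^0(\Omega_{\mathfrak X}\otimes\omega_{\mathfrak X})^\sigma$. Theorem~\ref{thm:smoothing} now reduces to two propositions.

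\begin{proposition}\label{prop:vanishing}
$H^0(\Omega_{\mathfrak X}\otimes\omega_{\mathfrak X})^\sigma=0$.
\end{proposition}

\begin{proposition}\label{prop:nolift}
The surface $Z$ has no smooth projective lift to $W$ to which $\sigma$ and all the curves $C_i$ lift.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
By Proposition~\ref{prop:vanishing}, the pair $(\mathfrak X,\sigma)$ has a formal lift to $W$. The $n$-th power of its dualizing sheaf descends to the coarse space and lifts the ample sheaf $\mathcal O_X(nK_X)$. By Grothendieck's existence theorem the coarse space algebraizes to a flat projective scheme $\mathcal X$ with an involution.

The $\mu_n$-equivariant versal deformation of $x_1x_2=z^n$ has one parameter. So the completion of $\mathcal X$ at either singular point of $X$ is
\begin{equation}\label{eq:local}
\bigl(W[[x_1,x_2,z]]/(x_1x_2-z^n-\tau)\bigr)^{\mu_n},\qquad \tau\in pW .
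\end{equation}
If $\tau=0$, the toric resolution over $W$ would contradict Proposition~\ref{prop:nolift}. Hence $\tau\ne0$. Then the generic fiber of the hypersurface is smooth and $\mu_n$ acts freely on it.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:vanishing}}
Let $\theta$ be an invariant section. Write $\theta=\eta\otimes\omega$, where $\eta$ is an anti-invariant rational $1$-form on $Y$. On the smooth local cover of a singular point of $X$, the section $\theta$ is regular. So its coefficients in a toric logarithmic frame vanish at that point. It follows that $\theta$ is a section of $\Omega_Z(\log\sum(C_i+C_i'))\otimes\omega_Z$. Therefore $\eta$ is a section of the reflexive sheaf $\Omega_Y(\log D)$ of Saito~\cite{Saito}.

Let $\lambda_i$ and $\lambda_i'$ be the residues of $\eta$ along $C_i$ and $C_i'$. They are rational functions on these curves, and $\lambda'_i=-\sigma^*\lambda_i$. We determine them up to a scalar $\kappa$, and then use the stack structure to show that $\kappa=0$.

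Let $C$ be a component of $D$ with residue $\lambda$, and let $f$ be a rational function with a simple zero along $C$. Along $C$ we can write $\eta=\lambda\,df/f+\eta_f$, with $\eta_f$ a well-defined rational $1$-form on $C$. If $q\in C$ is not a triple point, then $\lambda$ is regular at $q$, the form $\eta_f$ has at most a simple pole there, and
\begin{equation}\label{eq:res}
\Res_q\eta_f=\lambda^*(q)-m_q\lambda(q).
\end{equation}
Here $\lambda^*$ is the residue along the other branch of $D$ at $q$, or zero if there is none. The integer $m_q$ is the local intersection number of $C$ with $\operatorname{div}f-C$. In particular, if $C$ contains no triple point, then $\lambda$ is constant and the residue theorem gives
\begin{equation}\label{eq:harmonic}
2\lambda=\sum_q\lambda^*(q).
\end{equation}

\begin{lemma}\label{lem:residues}
There are $\kappa,\alpha,\beta,\gamma,\delta\in k$ with
\[
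\lambda_3=\alpha+\kappa/u,\qquad \lambda_6=\beta-\kappa/u,\qquad \lambda_9'=\gamma+\kappa/y,\qquad\lambda_7=\delta .
\]
The vector $(\alpha,\beta,\gamma,\delta)$ equals $\kappa\,(222,1331,1070,764)$ in Case I and $\kappa\,(0,4,1,14)$ in Case II. If $\kappa=0$, all residues of $\eta$ vanish.
\end{lemma}

\begin{proof}
At the triple point $C_3\cap C_6\cap C_9'$ use the coordinates $y$ and $x=tu$, so that $v=y-x$. The module $\Omega_Y(\log D)$ is generated by $d\log(xyv)$ and
\[
\eta_0=\frac{x\,dy-y\,dx}{xy(x-y)} .
\]
The forms $x\eta_0$ and $y\eta_0$ are combinations of $dx/x$, $dy/y$, $dv/v$. Hence
\[
\eta=\kappa\eta_0+g_3\,\frac{dy}y+g_6\,\frac{dv}v+g_9\,\frac{dx}x
\]
with $\kappa$ constant and the $g_i$ regular. Along $C_3$, $C_6$, $C_9'$ the form $\eta_0$ equals, respectively,
\begin{equation}\label{eq:eta0}
\frac1x\frac{dy}y-\frac{dx}{x^2},\qquad -\frac1x\frac{dv}v+\frac{dx}{x^2},\qquad \frac1y\frac{dx}x-\frac{dy}{y^2}.
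\end{equation}
Since $1/x=1/u-1+O(u)$, the residues have the stated form. Moreover $g_3,g_6,g_9$ take the values $\alpha+\kappa$, $\beta-\kappa$, $\gamma$ at the triple point. On each of the three curves take $f=y$, $v$, or $x$. The residue of $\eta_f$ at the triple point is then the sum of the other two values.

Equation \eqref{eq:harmonic} for $i=1,2,4,5,8,10,11$ expresses all the other residues through these four. We get $5\lambda_1=\alpha+2\delta$, $5\lambda_2=3\alpha+\delta$, $2\lambda_8=\delta-\gamma$, and
\[
\begin{array}{llll}
\text{I:}&5\lambda_4=2\alpha+\beta-\kappa,&5\lambda_5=\alpha+3\beta+2\kappa,&3\lambda_{10}'=2\lambda_9'(361);\\
\text{II:}&5\lambda_4=3\alpha+\beta-2\kappa,&5\lambda_5=\alpha+2\beta+\kappa,&5\lambda_{10}'=3\lambda_9'(-7).
\end{array}
\]
We regard $\lambda_3,\lambda_6$ as functions of $t$, and $\lambda_9'$ as a function of $y$. In Case I the residue theorem on $C_3$, $C_6$, $C_9'$ reads
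\begin{align*}
(\beta-\kappa+\gamma)+(\lambda_4-2\lambda_3(0))+(\lambda_2+\alpha)-2\lambda_3(910)&=0,\\
(\alpha+\kappa+\gamma)+(\lambda_5-\lambda_6(0))+(\delta+2\beta)-2\textstyle\sum_{Q(t)=0}\lambda_6(t)&=0,\\
(\alpha+\beta)+(\lambda_{10}'-\lambda_9'(361))-\lambda_8-2\lambda_9'(-328)&=0.
\end{align*}
In Case II it reads
\begin{align*}
(\beta-\kappa+\gamma)+(\lambda_4-\lambda_3(0))+(\lambda_2+\alpha)-\lambda_3(-1)-2\lambda_3(-6)&=0,\\
(\alpha+\kappa+\gamma)+(\lambda_5-2\lambda_6(0))+(\delta+2\beta)-2\textstyle\sum_{Q(t)=0}\lambda_6(t)&=0,\\
(\alpha+\beta)+(\lambda_{10}'-\lambda_9'(-7))-\lambda_8-2\lambda_9'(4)&=0.
\end{align*}
Here $\sum_{Q(t)=0}\lambda_6(t)=\beta\deg Q+\kappa Q'(1)/Q(1)$. Add the equation $2\delta=\lambda_1+\beta+\lambda_8$ for $C_7$. We find that $(\alpha,\beta,\gamma,\delta,\kappa)$ is in the kernel of
\[
\begin{pmatrix}-10&6&5&1&894\\6&-22&5&5&-381\\6&6&-11&-3&486\\2&10&-5&-11&0\end{pmatrix},
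\quad\text{resp.}\quad
\begin{pmatrix}-9&6&5&1&8\\6&-18&5&5&-3\\10&10&-19&-5&-2\\2&10&-5&-11&0\end{pmatrix}.
\]
The left $4\times4$ minors are $5120$ and $1720$, which are nonzero in $k$. The stated vectors solve the systems.
\end{proof}

\begin{lemma}\label{lem:local}
Put $\mu_0=\lambda_5-2\lambda_6(0)$ and $\mu_\infty=\delta-a_7\beta$. Then $Q'(0)\mu_0+Q(0)\mu_\infty=0$.
\end{lemma}

\begin{proof}
Work on the chart $x_1x_2=z^n$. Put $\xi=x_1\partial_{x_1}-x_2\partial_{x_2}$ and $\omega_0=d\log x_1\wedge d\log z$. The dualizing sheaf is generated by $z\omega_0$, and contraction with $\xi$ maps K\"ahler differentials into the ideal $(x_1,x_2)$. So $\eta(\xi)\omega\in(x_1,x_2)\,z\omega_0$. Hence the monomial $z^n\omega_0$ does not occur in the toric expansion of $\eta(\xi)\omega$.

We read off its coefficient along $C_6$. The function $\zeta=z^n$ vanishes to order $a_i$ on $C_i$, and $a_6=1$. Put $f=t^jv/(uQ^2)$, where $j=1$ in Case I and $j=0$ in Case II. Near $C_6\subset Z$ the divisor of $f$ is $2C_5+C_6+a_7C_7$. Therefore $\zeta/f$ is a nonzero constant on $C_6$. The field $\xi$ kills $\zeta$, and it restricts to a nonzero multiple of $t\partial_t$ on $C_6$. Since $w=-t^{2-j}Q$ on $C_6$, the residue of $\omega/\zeta$ along $C_6$ is a nonzero multiple of $uQ\,dt/t^2$. So the vanishing of the coefficient means
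\[
\Res_{t=0}\Bigl(\frac{uQ}{t}\,\eta_f\Bigr)=0 .
\]

By \eqref{eq:res}, the form $\eta_f$ is regular at the zeros of $Q$, and has residues $\mu_0,\mu_\infty$ at $t=0,\infty$. Also $\eta_f=\eta_v+\lambda_6\,d\log(uQ^2/t^j)$, and by \eqref{eq:eta0} the double poles at $u=0$ cancel. Hence
\[
\eta_f=\frac{\mu_0+\mu_\infty t}{t(1-t)}\,dt ,
\]
and the assertion follows.
\end{proof}

By Lemma~\ref{lem:residues}, $(\mu_0,\mu_\infty)$ is $\kappa\,(-969,-302)$ in Case I and $\kappa\,(2,2)$ in Case II. Lemma~\ref{lem:local} gives $703\kappa=0$ and $3\kappa=0$ respectively. So $\kappa=0$, and $\eta$ is regular on $Y$. A K3 surface has no nonzero regular $1$-form \cite{RS}. This proves Proposition~\ref{prop:vanishing}. \qed

\subsection{Proof of Proposition~\ref{prop:nolift}}
Suppose that such a lift exists. Every $(-1)$-curve lifts uniquely and can be contracted over $W$. So $(Y,\sigma,D)$ lifts, and the lifts of $C_3,C_6,C_9'$ contain a common section. The quotient by $\sigma$ is a lift of $Y/\sigma$. Contract its seven exceptional curves successively, and then the image of $C_8$. We obtain an equation $w^2=\widetilde F$ over $\mathbb P(1,1,2)_W$ that lifts $w^2=F$. We can choose the coordinates so that $C_3,C_6,C_9,C_7$ still lie over $y=0$, $v=0$, $u=0$, $t=\infty$.

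The branch curve has multiplicity two along each of the seven centers. It is tangent to the last exceptional curve over each $A_4$ point, because that curve splits in the double cover. This has two consequences.
\begin{enumerate}
\item[(i)] At $q_\infty$ and $q_0$, with the weights of Lemma~\ref{lem:B}, the polynomial $\widetilde F$ has order $4$ and its initial form is a square.
\item[(ii)] Near $q_1$ write $\widetilde F=(\text{unit})\cdot(y-\widetilde\varphi(u))^2+\Delta(u)$ with $\widetilde\varphi,\Delta\in W[[u]]$. Then $u^\ell$ divides $\Delta$.
\end{enumerate}
For (ii), note that the first center lies on $u=0$. Each blow-up removes a factor $u^2$ from $\Delta$, and in Case II the tangency accounts for one more factor $u$.

\begin{lemma}\label{lem:normal}
After rescaling $w$, the polynomial $\widetilde F$ is given by \eqref{eq:F} for some lifts $\widetilde M,\widetilde N\in Wr+Wt^2$ of $M,N$. In Case II these lifts are proportional.
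\end{lemma}

\begin{proof}
The values of $w$ on $C_3,C_6,C_9'$ define a section of $\mathcal O(4)$ on the curve $uyv=0$. It extends to a polynomial $\widetilde P$ lifting $P$, which we may take to be monic in $y$. Thus $\widetilde F=\widetilde P^2+4uyv\widetilde R$ with $\deg\widetilde R\le3$.

On $t=\infty$ the polynomial $\widetilde F$ restricts to $\bar y^4$. This forces $\widetilde P$ and $\widetilde R$ to restrict to $\bar y^2+c\bar y$ and $c^2\bar y/4$, with $c(c+2)=0$. Reduction modulo $p$ shows that $c=-2$. So \eqref{eq:F} holds for some $\widetilde M,\widetilde N$ with $\deg\widetilde M\le2$ and $\deg\widetilde N\le3$.

Let $c_1t^3+c_2ty$ be the cubic part of $\widetilde N$, and let $d$ be the coefficient of $t^2$ in $\widetilde M$. By \eqref{eq:F2}, the coefficient of $s\bar y$ at $q_\infty$ is $-4c_1$. So $c_1=0$ by (i). The initial form is then $\bar y^4+(2d-4c_2)s\bar y^2+d^2s^2$. It is a square, $d$ is a unit, and $p\mid c_2$. Hence $c_2=0$.

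At $q_0$, restriction to $r=0$ shows that $\widetilde P$ has order $2$. Its initial form is $c_3r+c_4t^2$ with $c_3,c_4$ units. Since $uyv$ has order $3$, we get $\widetilde M=c_5t+(\text{weight}\ge2)$, and so $\widetilde N$ has order at least $2$. The initial form of $\widetilde F$ is $(c_3r+c_4t^2)^2\pm4c_5t^2r$. It is a square and $p\mid c_5$, so $c_5=0$. This proves the first claim.

In Case II the functions $\widetilde P$ and $\widetilde R$ vanish at the lift of the node, which lies on $y=0$. So do $\widetilde M$ and $\widetilde N$, and therefore they are proportional.
\end{proof}

We now compute modulo $(p^2,u^\ell)$. Regard $M,N,F$, and the polynomial $\varphi$ of \eqref{eq:phi}, as having the displayed integer coefficients. Write $\widetilde M=M+pM_1$ and $\widetilde N=N+pN_1$, and put $G=2uyv-tP$. Since $\varphi-\widetilde\varphi\in(p,u^\ell)$, condition (ii) gives
\[
\bigl(F/p+2PN_1+2GM_1\bigr)\big|_{y=\varphi}\equiv0 \pmod{(p,u^\ell)} .
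\]
The tables below list the coefficients of $u,\dotsc,u^{\ell-1}$ modulo $p$ after the substitution $y=\varphi$. By Lemma~\ref{lem:normal}, the last row of each table must be a linear combination of the other rows.
\[
\begin{array}{c|rrrrr}
\multicolumn{6}{c}{\text{Case I}}\\ \hline
t^2P&-64&864&-161&59&-320\\
yP&315&-329&-567&-807&-255\\
t^2G&968&-593&-257&545&-152\\
yG&292&1092&907&-225&529\\ \hline
F/p&2028&1330&535&936&1957
\end{array}
\]
\[
\begin{array}{c|rrrr}
\multicolumn{5}{c}{\text{Case II}}\\ \hline
t^2(G-6P)&-1&2&8&12\\
v(G-6P)&7&-2&12&0\\
MP&-3&8&2&8\\ \hline
F/p&2&3&2&11
\end{array}
\]
In Case I the vector $(1210,334,1677,1400,1)$ is orthogonal to the first four rows, and its product with the last row is $181$. In Case II the vector $(9,10,12,1)$ is orthogonal to the first three rows, and its product with the last row is $15$. This contradiction proves Proposition~\ref{prop:nolift}. \qed

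\section{Surfaces with $H_1=0$ and $H_1=\Z/2\Z$}\label{sec:homology}

Identify an algebraic closure of $W[1/p]$ with $\mathbb C$, and let $S$ be the geometric generic fiber of $\mathcal X$. By Proposition~\ref{prop:X} and Theorem~\ref{thm:smoothing}, $K_S$ is ample, $K_S^2=11$, and $\chi(\mathcal O_S)=2$. By semicontinuity $q(S)=0$, so $p_g(S)=1$. Thus $H_1(S,\Z)$ is finite, and dual to the torsion subgroup of $\Pic S$. We write $S_{\mathrm I}$ and $S_{\mathrm{II}}$ for the surfaces obtained in the two cases, and $X^\circ$ for the smooth locus of $X$.

\begin{lemma}\label{lem:Cl}
The torsion subgroup of $\Cl X$ is trivial in Case I and has order $2$ in Case II.
\end{lemma}

\begin{proof}
The group $\Cl X$ is the quotient of the torsion-free group $\Pic Z$ by the classes of the two chains. So a torsion element is represented by
\[
\frac1{n^2}\sum_i e_i\,(hC_i+h'C_i'),\qquad h,h'\in\Z/n^2\Z,
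\]
and this divisor has integral intersection with every $(-1)$-curve.

In Case I, the curves over $C_1\cap C_1'$ and $C_1\cap C_7$ give $h+h'=0$ and $(1+571)h=0$. Since $572$ is prime to $147$, we get $h=h'=0$.

In Case II, the curve over $C_{11}\cap C_{11}'$ gives $h+h'=0$. The curves over $C_0\cap C_7$ and over a triple point give $776h=0$ and $(12+169-5087)h=0$. Hence $2h=0$. On the other hand, the function $uv$ has odd order on $Z$ exactly along the $C_i$ and $C_i'$ with $i\neq1,3,5$. These are the curves with $e_i$ odd. So the element with $h=h'=n^2/2$ occurs.
\end{proof}

\begin{lemma}\label{lem:Pic}
The torsion subgroup of $\Pic S$ embeds in $\Cl X$.
\end{lemma}

\begin{proof}
Replace $W$ by a finite extension over which the torsion line bundles are defined. Such a bundle extends to a reflexive sheaf $\mathcal L$ on $\mathcal X$. This extension is unique and torsion, because the closed fiber is irreducible and principal. It is invertible away from the two singular points of $X$. Restriction to $X^\circ$ defines the required homomorphism.

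Suppose that $\mathcal L|_{X^\circ}$ is trivial. The punctured spectrum of a local complete intersection of dimension $3$ has torsion-free Picard group \cite{CS}. So $\mathcal L$ becomes trivial on the hypersurface in \eqref{eq:local}, and is locally given by a character of $\mu_n$. This character is trivial, because it is trivial on the closed fiber. Thus $\mathcal L$ is invertible, and it is trivial on $X$. Since $H^1(\mathcal O_X)=0$, it is trivial on $\mathcal X$.
\end{proof}

\begin{lemma}\label{lem:tame}
In Case I, every connected Galois \'etale cover of $X^\circ$ of order prime to $p$ is trivial.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Galois group, and let $V$ be the normalization of $Z$ in the cover. Consider the fibration $t\colon Z\to\mathbb P^1$. Every fiber over $\mathbb A^1$ has a reduced component outside the two chains; for $t=1$ take $\Theta$. So the Stein factorization of $V\to\mathbb P^1$ is a tame cover branched at most over $\infty$, and is therefore trivial. Hence the fiber of $V$ over $\infty$ is connected.

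The fiber of $Z$ over $\infty$ is a tree. It consists of a chain
\[
C_7-E-C_1-E''-C_1'-E'-C_7'
\]
in which $E,E',E''$ are $(-1)$-curves, with $C_2$ attached to $C_1$ and $C_2'$ attached to $C_1'$. Lift this tree to $V$. Then $\Gamma$ is generated by the stabilizers of the lifted components. We claim that these stabilizers coincide.

A lift of $C_i$ is contracted to a point in the normalization of $X$ in the cover. The stabilizer of that point is a quotient of $\Z/n^2\Z$, and the inertia group of the lift is generated by the image of $e_i$. The numbers $e_1,e_2,e_7$ are prime to $n$. So for $i=1,2,7$ the stabilizer of the lift, its inertia group, and the stabilizer of the point are the same cyclic group. The same holds for the $C_i'$. A lift of $E$, $E'$, or $E''$ is a tame cover of $\mathbb P^1$ branched over at most two points, so it is totally ramified over both. Its stabilizer therefore equals the inertia group of each of its two neighbors. This proves the claim.

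Thus $\Gamma$ is cyclic. It is trivial by Kummer theory and Lemma~\ref{lem:Cl}.
\end{proof}

\begin{proof}[Proof of the main theorem]
(1) Lemmas~\ref{lem:Cl} and~\ref{lem:Pic} give $H_1(S_{\mathrm I},\Z)=0$. Let $\Gamma$ be a finite quotient of $\pi_1(S_{\mathrm I})$ of order prime to $p=2129$. After a finite extension of $W$, let $\mathcal V$ be the normalization of $\mathcal X$ in the corresponding cover. By Abhyankar's lemma and purity of the branch locus \cite[X.3]{SGA1}, we may assume that $\mathcal V\to\mathcal X$ is \'etale away from the two singular points of $X$.

The closed fiber of $\mathcal V$ is connected by Zariski's connectedness theorem. It stays connected when finitely many points are removed. Indeed, a hypersurface in the spectrum of a complete normal local ring of dimension $3$ has connected punctured spectrum \cite[XIII.2.1]{SGA2}. We obtain a connected \'etale $\Gamma$-cover of $X^\circ$. So $\Gamma$ is trivial by Lemma~\ref{lem:tame}.

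(2) Lemmas~\ref{lem:Cl} and~\ref{lem:Pic} show that $H_1(S_{\mathrm{II}},\Z)$ has order at most $2$. The torsion class of Lemma~\ref{lem:Cl} defines a connected \'etale double cover of $X^\circ$. Since $n$ is even, its local monodromy $\Z/n^2\Z\to\Z/2\Z$ factors through $\Z/n\Z$. So the cover extends to an \'etale cover of $\mathfrak X$. This cover lifts to the formal deformation of $\mathfrak X$. Its coarse space algebraizes to a finite cover of $\mathcal X$ that is \'etale of degree $2$ over the generic fiber. The closed fiber of this cover is connected and reduced, so its geometric generic fiber is connected. Hence $H_1(S_{\mathrm{II}},\Z)=\Z/2\Z$.
\end{proof}

\end{document}
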